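\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[XXZ and KP: the converse]{XXZ scalar products and KP: the converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{XXZ spin chain. KP. Bethe equations}
\subjclass[2020]{Primary 82B23, 37K10}

\begin{abstract}
We show that the scalar product of a general state and a Bethe vector
in a finite XXZ spin-$\frac12$ chain is a restricted KP $\tau$ function
if and only if the rapidities of the Bethe vector satisfy the Bethe
equations for some diagonal twist. Away from roots of unity, we find
all states whose scalar products are $\tau$ functions, and prove that
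the twisted eigenstates are exactly the states that give $\tau$
functions over both reference states.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In \cite{fwz}, Foda, Wheeler and Zuparic proved that the scalar product
$\langle\{\lambda\}|\{\mu\}\rangle$ in a length-$M$ XXZ spin-$\frac12$
chain is a restricted KP $\tau$ function of the free rapidities
$\{\lambda\}$, provided that the $N$ rapidities $\{\mu\}$ satisfy the
Bethe equations. They reported, on the basis of examples, that this
fails off shell. Their theorem has since been recast and carried over
to other models \cite{takasaki,fs,araujo1,araujo2}, with the Bethe
equations as a hypothesis.

In this work, we determine exactly when the scalar product is a $\tau$
function. We allow any crossing parameter $\gamma$, and any
inhomogeneities no two of which differ by $\gamma$. The homogeneous
chain is included. Our main result, Theorem \ref{main}, is that for
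$1\le N\le M-1$ a non-zero Bethe vector gives a $\tau$ function
\emph{if and only if} its rapidities satisfy the Bethe equations for
some diagonal twist. The rapidities need not be distinct or generic,
and $q=e^\gamma$ may be a root of unity.

We also treat states that are not Bethe vectors. Any state has two
scalar products, one for each reference state. If both are $\tau$
functions, the state is an eigenstate of a twisted transfer matrix, and
the converse holds when $q$ is not a root of unity (Theorem \ref{two}).
For such $q$, the states for which the first scalar product is a $\tau$
function form an irreducible variety of dimension $M-N$, the closure of
the set of Bethe vectors over the opposite reference state
(Theorem \ref{all}).

In section {\bf 1}, we describe restricted $\tau$ functions as
decomposable alternating polynomials. In {\bf 2}, we translate the
algebraic Bethe Ansatz into that language. In {\bf 3}, {\bf 4} and
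{\bf 5}, we prove Theorems \ref{two}, \ref{main} and \ref{all}. In
{\bf 6}, we extend the criterion to other representations, such as
higher spin chains, under an extra hypothesis. In {\bf 7}, we show that
the restrictions on the parameters are needed, and discuss related work.

\section{Symmetric polynomials and KP $\tau$ functions}

\subsection{Alternating polynomials}
Let $P_m$ be the space of polynomials in $x$ of degree at most $m$, and
put $\Delta=\prod_{i<j}(x_i-x_j)$. We identify $\Lambda^N\C[x]$ with the
alternating polynomials in $N$ variables, so that
$f_1\wedge\dots\wedge f_N=\det(f_j(x_i))$ and
\[
(g\wedge\Phi)(x_0,\dots,x_N)=\sum_{i=0}^N(-1)^i g(x_i)\,
\Phi(x_0,\dots,\widehat{x}_i,\dots,x_N).
\]
A hat denotes omission.

\subsection{Restricted KP $\tau$ functions}\label{tau}
Following \cite{fwz}, a non-zero symmetric polynomial
$F=\sum c_\lambda s_\lambda$ in $N$ variables is a \emph{restricted KP
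$\tau$ function} if its Schur coefficients satisfy the Pl\"ucker
relations \cite{mjd}. From now on we simply say \emph{$\tau$ function}.
The $c_\lambda$ are the coordinates of $\Delta F$ in $\Lambda^N\C[x]$,
so the condition is that
\[
\Delta F=f_1\wedge\dots\wedge f_N
\]
for some polynomials $f_j$. We call their span $W$ the \emph{plane} of
$F$. It represents a point of Sato's Grassmannian, and determines $F$ up
to a scalar. The degree of $F$ in each variable is at most $M-1$ if and
only if $W\subset P_{M+N-2}$.

We will use two facts from exterior algebra. If $F$ is a $\tau$
function, then $g\wedge\Delta F=0$ if and only if $g\in W$. If $F\ne0$
and $g\wedge\Delta F=0$ for $N-1$ linearly independent $g$, then
$\Delta F$ is their product with one more factor, so $F$ is a $\tau$
function.

\subsection{Specialization}\label{special}
Let $F$ be a $\tau$ function with plane $W$. For
$Q=\prod_{j=1}^k(x-y_j)$, put $W_Q=\{f\in\C[x]: Qf\in W\}$. Then
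$F(x_1,\dots,x_{N-k},y_1,\dots,y_k)$ is non-zero if and only if
$\dim W_Q=N-k$, and in that case it is a $\tau$ function with plane
$W_Q$. For $k=1$, this is seen in a basis of $W$ in which
$f_2,\dots,f_N$ vanish at $y_1$. The general case follows by iteration,
since each step lowers the dimension by at most one.

\section{XXZ and the algebraic Bethe Ansatz}

\subsection{The monodromy matrix}
We use the multiplicative variables $x=e^{2\lambda}$, $y=e^{2\mu}$,
$z_k=e^{2\nu_k}$ and $q=e^\gamma$ of \cite{fwz}, where the $\nu_k$ are
the inhomogeneities, and write $p=q^2$. In sections {\bf 2}--{\bf 5} we
assume that
\begin{equation}\label{nonres}
z_j\ne p\,z_k\qquad\text{for all }1\le j,k\le M.
\end{equation}
In particular, $p\neq1$. Label spin up by $0$ and spin down by $1$, and
let $E_{ij}$ be the matrix units on $\C^2$. The $L$-operator at site $k$
is
\[
L_k(x)=\begin{pmatrix}
(qx-q^{-1}z_k)E_{00}+(x-z_k)E_{11} & x\,c_kE_{10}\\
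c_kE_{01} & (x-z_k)E_{00}+(qx-q^{-1}z_k)E_{11}
\end{pmatrix},
\]
where $c_k=(q-q^{-1})e^{\nu_k}$, and we put
\[
L_1(x)\cdots L_M(x)=\begin{pmatrix}A(x)&xB(x)\\ C(x)&D(x)\end{pmatrix}.
\]
Up to scalar factors, these are the operators of \cite{fwz}. They are
polynomials in $x$, of degree at most $M$ for $A,D$ and at most $M-1$
for $B,C$. The $B$'s commute, and so do the $C$'s. Let $|0\rangle$ and
$|1\rangle$ be the states with all spins up and all spins down. The
eigenvalues of $D$ and $A$ on $|0\rangle$ are
\[
d(x)=\prod_{k=1}^M(x-z_k),\qquad a(x)=q^{-M}d(px).
\]
Condition (\ref{nonres}) says that they are coprime. Reversing all spins
exchanges $A$ with $D$, $B$ with $C$, and $|0\rangle$ with $|1\rangle$.

\subsection{Scalar products}
Let $\cH_N$ be the space of states with $N$ spins down, and put $n=M-N$.
For a monic polynomial $X=\prod_i(x-x_i)$, write $C[X]=\prod_iC(x_i)$
and $B[X]=\prod_iB(x_i)$. A state $\Psi\in\cH_N$ has two scalar products
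\[
F_\Psi(X)=\langle0|\,C[X]\,\Psi,\qquad
\overline F_\Psi(Y)=\langle1|\,B[Y]\,\Psi,
\]
where $\deg X=N$ and $\deg Y=n$. Spin reversal exchanges them. We regard
$F_\Psi$ as a symmetric polynomial in the roots of $X$. It has degree at
most $M-1$ in each root, so it also extends to a homogeneous form of
degree $M-1$ on $P_N$. The scalar product studied in \cite{fwz} is
$F_\Psi$ for the \emph{Bethe vector} $\Psi=B[Q]|0\rangle$, where
$Q=\prod_{j=1}^N(x-y_j)$.

\subsection{The first site}
Rescaling $x$ and all the $z_k$ only multiplies $A,B,C,D$ by constants,
so we may take $\nu_1=0$, that is $z_1=1$. In what follows, the $E_{ij}$
act on the first site, and
\[
U=A(1)+D(1),\qquad V=A(1/p)+D(1/p).
\]

\begin{Lemma}\label{site}
We have $UV=a(1)d(1/p)\ne0$, and
\begin{align*}
A(1)&=UE_{00},& B(1)&=UE_{10},& C(1)&=UE_{01},& D(1)&=UE_{11},\\
A(\tfrac1p)&=E_{11}V,& B(\tfrac1p)&=-qE_{10}V,&
C(\tfrac1p)&=-qE_{01}V,& D(\tfrac1p)&=E_{00}V.
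\end{align*}
\end{Lemma}

\begin{proof}
We have
\[
L_1(1)=c_1\begin{pmatrix}E_{00}&E_{10}\\E_{01}&E_{11}\end{pmatrix},
\qquad
L_1(1/p)=c_1\begin{pmatrix}-q^{-1}E_{11}&q^{-2}E_{10}\\
E_{01}&-q^{-1}E_{00}\end{pmatrix}.
\]
Multiplying by $L_2\cdots L_M$, whose entries commute with the $E_{ij}$,
gives the eight identities. Substituting them in the quantum determinant
relation \cite{kbi}
\[
A(u)D(u/p)-q^{-1}u\,B(u)C(u/p)=a(u)d(u/p)
\]
at $u=1$ gives the value of $UV$.
\end{proof}

\subsection{States as symmetric polynomials}
Descriptions of the following kind are known \cite{fjkmmt,mpt}. We give
a proof that covers roots of unity and coinciding $z_k$.

\begin{Lemma}\label{wheel}
The map $\Psi\mapsto F_\Psi$ is an isomorphism from $\cH_N$ onto the
space of symmetric polynomials $F$, of degree at most $M-1$ in each of
$N$ variables, such that
\begin{equation}\label{wheel-eq}
d(x)\ \text{ divides }\ F(x,x/p,x_3,\dots,x_N).
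\end{equation}
For $N\le1$, condition (\ref{wheel-eq}) is empty.
\end{Lemma}

\begin{proof}
Lemma \ref{site} gives $C(z_1)C(z_1/p)=0$. By the Yang-Baxter equation,
exchanging two adjacent $z_k$ amounts to conjugation by an $R$-matrix,
which is invertible by (\ref{nonres}). Hence $C(z_k)C(z_k/p)=0$ for all
$k$. So $d(x)$ divides $C(x)C(x/p)$ when the $z_k$ are distinct, and by
continuity in general. This proves (\ref{wheel-eq}) for $F_\Psi$.

We prove injectivity by induction on $M+N$, the case $N=0$ being clear.
If $F_\Psi=0$, then $F_{C(1)\Psi}=0$, so $C(1)\Psi=0$. By Lemma
\ref{site}, the first spin of $\Psi$ is up. On such states, $C(x)$ acts
as $(x-z_1)$ times the $C$-operator of the remaining $M-1$ sites. Hence
$\Psi=0$.

It remains to bound the dimension of the target by $\binom MN$. For $F$
in the target, $F(z_1,x_2,\dots,x_N)=\prod_{i\ge2}(x_i-z_1/p)\,F_1$. If
$F_1=0$, then $F=\prod_i(x_i-z_1)\,F_0$. By (\ref{nonres}), both $F_1$
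and $F_0$ satisfy the conditions of the lemma for the chain
$z_2,\dots,z_M$. By induction, the dimension is at most
$\binom{M-1}{N-1}+\binom{M-1}{N}$.
\end{proof}

\subsection{Twisted transfer matrices and Baxter's operator}
A \emph{twist} is a pair $\kappa=(\kappa_1,\kappa_2)\ne(0,0)$. The
corresponding transfer matrix, and Baxter's operator for the sector
$\cH_N$, are
\begin{align*}
\cT_\kappa(u)&=\kappa_1A(u)+\kappa_2D(u),\\
(\cL_\kappa X)(x)&=\kappa_1q^Na(x)X(x/p)+\kappa_2q^{-N}d(x)X(px).
\end{align*}
The periodic chain has $\kappa=(1,1)$. An \emph{eigenstate} of
$\cT_\kappa$ is a non-zero $\Psi$ with $\cT_\kappa(u)\Psi=t(u)\Psi$ for
all $u$. The eigenvalue $t$ then lies in $P_M$.

For $X=\prod_{i=1}^N(x-x_i)$, the off-shell action formula of the
algebraic Bethe Ansatz \cite{kbi} reads
\begin{equation}\label{action}
F_{\cT_\kappa(x_0)\Psi}(X)=\sum_{i=0}^N\frac{x_0}{x_i}\,
\frac{(\cL_\kappa X)(x_i)}{\prod_{0\le j\le N,\,j\ne i}(x_i-x_j)}\,
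F_\Psi(x_0,\dots,\widehat{x}_i,\dots,x_N).
\end{equation}
The next lemma recasts the linear system of Belliard and Slavnov
\cite{bs}.

\begin{Lemma}\label{baxter}
A non-zero $\Psi\in\cH_N$ is an eigenstate of $\cT_\kappa$ with
eigenvalue $t$ if and only if $g_X\wedge\Delta F_\Psi=0$ for all
$X\in P_N$, where $g_X=x^{-1}(\cL_\kappa-t)X$.
\end{Lemma}

\begin{proof}
For $X=\prod_{i=1}^N(x-x_i)$, Equation (\ref{action}) gives
\begin{equation}\label{wedge}
\Delta(x_0,\dots,x_N)\,F_{(\cT_\kappa(x_0)-t(x_0))\Psi}(X)
=x_0\,(g_X\wedge\Delta F_\Psi)(x_0,\dots,x_N).
\end{equation}
By Lemma \ref{wheel}, the condition is sufficient. Conversely, let
$\Psi$ be an eigenstate, and fix distinct non-zero $x_0,\dots,x_N$. By
(\ref{wedge}) and antisymmetry, $g_X\wedge\Delta F_\Psi$ vanishes at this
point for each of the polynomials $X=\prod_{j\ne i}(x-x_j)$,
$0\le i\le N$. These span $P_N$.
\end{proof}

\section{Eigenstates are the states with two $\tau$ functions}

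\subsection{One spectral parameter is enough}
We first show that, for a state with a $\tau$ function, the eigenvalue
equation need only be checked at one point.

\begin{Lemma}\label{rigid}
Suppose that $F_\Psi$ is a $\tau$ function, and that for some $u_0\ne0$
we have $C(u_0)\Psi\ne0$ and $\cT_\kappa(u_0)\Psi=t_0\Psi$. Then $\Psi$
is an eigenstate of $\cT_\kappa$.
\end{Lemma}

\begin{proof}
Let $W$ be the plane of $F=F_\Psi$, and put
$G(X,u)=F_{\cT_\kappa(u)\Psi}(X)$. Take $t=0$ and $x_0=u$ in
(\ref{wedge}), and expand the exterior product. The terms with $i\ge1$
lie in $uW$ as functions of $u$. Hence
\begin{equation}\label{inW}
G(X,u)\,X(u)-F(X)\,(\cL_\kappa X)(u)\in uW
\end{equation}
for generic monic $X$, and so for all $X\in P_N$. Divide $F$ and $G$ by
the greatest common divisor of $F$ and the coefficients of $G$ in $u$.
We obtain forms $F^0$ and $G^0$ of equal degree in $X$, which satisfy
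(\ref{inW}) and $G^0(X,u_0)=t_0F^0(X)$.

Suppose that this degree is positive, and let $\mathcal Z$ be a
component of the hypersurface $F^0=0$ in $\PP(P_N)$. It has dimension
$N-1$. For generic $X\in\mathcal Z$, the polynomial $G^0(X,u)X(u)$ is
non-zero, lies in $uW$, and vanishes at $u_0$. Since $C(u_0)\Psi\ne0$,
not all of $W$ vanishes at $u_0$. So these polynomials lie in a fixed
vector space of dimension $N-1$. A non-zero polynomial has finitely many
divisors up to scale. We have therefore mapped a dense open subset of
$\mathcal Z$, with finite fibres, to a projective space of dimension
$N-2$ (empty if $N=1$). This is impossible.

Hence $G/F$ does not depend on $X$, and Lemma \ref{wheel} completes the
proof.
\end{proof}

\subsection{The Pl\"ucker relations at the first site}
If $\chi\in\cH_K$ and $C(1)\chi=0$, only the term $i=0$ survives in
(\ref{action}) at $x_0=1$. Thus
\begin{equation}\label{killed}
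X(1)\,F_{A(1)\chi}(X)=q^Ka(1)\,X(1/p)\,F_\chi(X).
\end{equation}

\begin{Lemma}\label{half}
Let $\Psi\in\cH_N$, $N\ge1$. If $F_\Psi$ is a $\tau$ function, then
$E_{11}\Psi$ and $E_{11}V\Psi$ are linearly dependent.
\end{Lemma}

\begin{proof}
The evaluations at $1$ and $1/p$ are linearly dependent on the plane of
$F_\Psi$. This is trivial for $N=1$, and follows from
$F_\Psi(1,1/p,\dots)=0$ for $N\ge2$. Hence $\Delta F_\Psi$ at $x_1=1$ and
$\Delta F_\Psi$ at $x_1=1/p$ are linearly dependent. Equivalently, so are
\[
X(1)\,F_{C(1)\Psi}(X)\qquad\text{and}\qquad X(1/p)\,F_{C(1/p)\Psi}(X),
\]
as functions of a monic $X$ of degree $N-1$.

Put $\chi=C(1/p)\Psi$. Lemma \ref{site} gives $C(1)\chi=0$ and
$A(1)\chi=-qC(1)V\Psi$. By (\ref{killed}), the second function is a
non-zero multiple of $X(1)F_{C(1)V\Psi}(X)$. So $C(1)\Psi$ and
$C(1)V\Psi$ are linearly dependent. Apply $E_{10}U^{-1}$ to both.
\end{proof}

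\subsection{The characterization}

\begin{Theorem}\label{two}
Let $\Psi\in\cH_N$. If $F_\Psi$ and $\overline F_\Psi$ are both
restricted KP $\tau$ functions, then $\Psi$ is an eigenstate of
$\cT_\kappa$ for some twist $\kappa$. If $q$ is not a root of unity, the
converse holds for every eigenstate and every twist.
\end{Theorem}

\begin{proof}
The first claim is trivial for $N=0$ and $N=M$, so let $0<N<M$. By Lemma
\ref{half} and spin reversal, $E_{ii}\Psi$ and $E_{ii}V\Psi$ are linearly
dependent for $i=0$ and for $i=1$. We use Lemma \ref{site} in three
cases.

{\bf 1.} Suppose $E_{11}\Psi\ne0$. Then $C(1)\Psi\ne0$. If
$E_{00}\Psi=0$, then $A(1)\Psi=0$. Otherwise
$V\Psi=\kappa_1E_{00}\Psi+\kappa_2E_{11}\Psi$ for some twist $\kappa$,
and applying $U$ gives $\cT_\kappa(1)\Psi=a(1)d(1/p)\Psi$. Either way,
Lemma \ref{rigid} applies with $u_0=1$.

{\bf 2.} Suppose $E_{11}\Psi=0$ and $E_{11}V\Psi\ne0$. Then
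$C(1/p)\Psi\ne0$, and $D(1/p)\Psi=E_{00}V\Psi$ is a multiple of
$E_{00}\Psi=\Psi$. Lemma \ref{rigid} applies with $u_0=1/p$.

{\bf 3.} Suppose $E_{11}\Psi=E_{11}V\Psi=0$. Then $V\Psi$ is a multiple
of $\Psi$, and hence so is $A(1)\Psi=U\Psi$. Since $C(1)\Psi=0$, Equation
(\ref{killed}) shows that $X(1/p)/X(1)$ does not depend on $X$. This is
false for $N\ge1$, so this case does not occur.

For the converse, let $\Psi$ have eigenvalue $t$, and let $t_M$ be the
coefficient of $x^M$ in $t$. If $(\cL_\kappa-t)X=0$ and $X$ has degree
$k$, then
\[
\kappa_1q^{M+N}p^{-k}+\kappa_2q^{-N}p^k=t_M.
\]
As $p$ is not a root of unity, at most two values of $k$ are possible.
So the kernel of $\cL_\kappa-t$ has dimension at most $2$, and the $g_X$
with $X\in P_N$ span a space of dimension at least $N-1$. By Lemma
\ref{baxter} and subsection {\bf\ref{tau}}, $F_\Psi$ is a $\tau$
function. By spin reversal, so is $\overline F_\Psi$.
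\end{proof}

\section{The scalar product is a $\tau$ function only on shell}

\subsection{Pairs modulo $d$}
Let $\cO=\C[x]/(d)$. In this ring, $x$, $d(px)$ and $d(x/p)$ are units.
To a polynomial $f$ we attach the pair
\[
\vec f=\bigl(f(x),f(x/p)\bigr)\in\cO^2.
\]
By (\ref{nonres}) and the Chinese remainder theorem, this is an
isomorphism $P_{2M-1}\to\cO^2$. A pair $\theta$ is \emph{unimodular} if
its entries do not both vanish at any $z_k$. In that case,
$\theta'\in\cO\theta$ if and only if $\det(\theta,\theta')=0$. Define
\[
\theta\cdot\theta'=d(x/p)\,\theta_0\theta_0'+p^{-1}d(px)\,\theta_1\theta_1'.
\]
If $\theta=(\theta_0,\theta_1)$ is unimodular, the pairs orthogonal to it
are the multiples of the unimodular pair
$\theta^*=(p^{-1}d(px)\theta_1,-d(x/p)\theta_0)$. We put
\[
\Gamma_m(\theta)=\{f\in P_m:\vec f\in\cO\theta\}.
\]

\begin{Lemma}\label{RR}
For unimodular $\theta$ and $0\le m\le2M-2$,
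\[
\dim\Gamma_m(\theta)-\dim\Gamma_{2M-2-m}(\theta^*)=m+1-M.
\]
\end{Lemma}

\begin{proof}
Let $\langle f,g\rangle$ be the sum of the finite residues of
$fg\,dx/(d(x)d(px))$. This is a non-degenerate form on $P_{2M-1}$.
Considering the residue at infinity, we see that
$P_m^\perp=P_{2M-2-m}$. Substituting $x\to x/p$ at the zeros of $d(px)$
gives
\[
\langle f,g\rangle=\sum_{d(z)=0}\operatorname*{Res}_{x=z}
\frac{\vec f\cdot\vec g\ dx}{d(x/p)\,d(x)\,d(px)}.
\]
So the $M$-dimensional spaces $\Gamma_{2M-1}(\theta)$ and
$\Gamma_{2M-1}(\theta^*)$ are orthogonal complements. Hence
$\Gamma_{2M-2-m}(\theta^*)=(P_m+\Gamma_{2M-1}(\theta))^\perp$, which has
dimension $2M-(m+1+M-\dim\Gamma_m(\theta))$.
\end{proof}

\subsection{The domain wall partition function}
Let $Z_M=\langle1|B(x_1)\cdots B(x_M)|0\rangle$. By Izergin's formula
\cite{izergin}, $\Delta(x)\Delta(z)Z_M$ is a monomial in $q$ and the
$c_k$, up to sign, times
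\[
\det\left(\frac{d(x_i)\,d(px_i)}{(x_i-z_k)(px_i-z_k)}\right)_{1\le i,k\le M}.
\]
The function in column $k$ is the image of $d/(x-z_k)$ under the map
\[
f\mapsto\frac{d(px)f(x)-d(x)f(px)}{(p-1)x}.
\]
Passing to the monomial basis of $P_{M-1}$ cancels $\Delta(z)$, as in
\cite{mpt}. So, also when some $z_k$ coincide, $\Delta Z_M$ is a non-zero
multiple of $h_1\wedge\dots\wedge h_M$, where
\[
h_k=x^{k-2}\bigl(d(px)-p^{k-1}d(x)\bigr)\in P_{2M-2}.
\]
The pairs $\vec h_k=x^{k-2}(d(px),-p\,d(x/p))$ are linearly independent
and orthogonal to $(1,1)$. Hence $Z_M$ is a $\tau$ function with plane
\[
H=\{h\in P_{2M-1}:\vec h\cdot(1,1)=0\}\subset P_{2M-2}.
\]

\begin{Lemma}\label{bethe}
Let $Q$ be monic of degree $N$, $1\le N\le M-1$, and let
$\Psi=B[Q]|0\rangle$. Then $\Psi\ne0$ if and only if $\dim H_Q=n$. In
that case $\overline F_\Psi$ is a $\tau$ function with plane $H_Q$, the
pair $\vec Q$ is unimodular, and $\Gamma_N(\vec Q)=\C Q$.
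\end{Lemma}

\begin{proof}
The polynomial $\overline F_\Psi$ is a specialization of $Z_M$. So the
statements about $H_Q$ follow from subsection {\bf\ref{special}} and
Lemma \ref{wheel}. If $\vec Q$ is not unimodular, then $Q$ has roots
$z_k$ and $z_k/p$, and $\Psi=0$ because $B(z_k)B(z_k/p)=0$. If it is
unimodular, then $H_Q=\Gamma_{2M-2-N}(\vec Q^{\,*})$, and Lemma \ref{RR}
gives $\dim\Gamma_N(\vec Q)=\dim H_Q-n+1$.
\end{proof}

\subsection{The main result}

\begin{Theorem}\label{main}
Assume (\ref{nonres}), and let $1\le N\le M-1$. Let
$Q=\prod_{j=1}^N(x-y_j)$ with all $y_j\ne0$, and suppose that
$\Psi=B(y_1)\cdots B(y_N)|0\rangle$ is non-zero. The following are
equivalent.
\begin{enumerate}
\item[(a)] The scalar product
$\langle0|C(x_1)\cdots C(x_N)B(y_1)\cdots B(y_N)|0\rangle$ is a
restricted KP $\tau$ function of $\{x\}$.
\item[(b)] $\Psi$ is an eigenstate of $\cT_\kappa$ for some twist
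$\kappa$.
\item[(c)] $Q$ divides $\cL_\kappa Q$ for some twist $\kappa$.
\end{enumerate}
The same twists occur in (b) and (c). The eigenvalue is
$t=\cL_\kappa Q/Q$, and the plane of the scalar product is
$x^{-1}(\cL_\kappa-t)P_N$.
\end{Theorem}

Condition (c) is Baxter's form of the twisted Bethe equations. For
distinct $y_j$, it reads
\begin{equation}\label{BE}
\kappa_1\,a(y_j)\prod_{l\ne j}(q^{-1}y_j-qy_l)
=\kappa_2\,d(y_j)\prod_{l\ne j}(qy_j-q^{-1}y_l),\qquad 1\le j\le N.
\end{equation}

\begin{proof}
By Lemma \ref{bethe}, $\overline F_\Psi$ is a $\tau$ function. So (a)
implies (b), by Theorem \ref{two}.

Next we compare (b) and (c). Put $k_1=\kappa_1q^{-n}$ and
$k_2=\kappa_2q^{-N}$. Baxter's operator and its spin-reversed version are
\begin{align*}
\cL_\kappa X&=k_1\,d(px)X(x/p)+k_2\,d(x)X(px),\\
\overline\cL_\kappa Y&=k_2\,d(px)Y(x/p)+k_1\,d(x)Y(px).
\end{align*}
For $t\in P_M$, put $\eta=(\cL_\kappa-t)Q$ and
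$\bar g_Y=x^{-1}(\overline\cL_\kappa-t)Y$. Expanding both sides shows
that, in $\cO$,
\begin{equation}\label{adjoint}
x\,\vec Q\cdot\vec{\bar g}_Y
=d(x/p)\,Y(x)\,\eta(x)+d(px)\,Y(x/p)\,\eta(x/p).
\end{equation}
By Lemmas \ref{baxter} and \ref{bethe}, $\Psi$ is an eigenstate with
eigenvalue $t$ if and only if $\bar g_Y\in H_Q$ for all $Y\in P_n$.

Assume (b). Since $n\ge1$, the left side of (\ref{adjoint}) vanishes for
$Y=1$ and $Y=x$. As $x-x/p$ is a unit, we obtain $\vec\eta=0$. But
$\deg\eta\le M+N\le2M-1$, so $\eta=0$. This is (c).

Assume (c), and put $t=\cL_\kappa Q/Q$, so that $\eta=0$. Since
$Q(0)\ne0$, we have $t(0)=(k_1+k_2)d(0)$. Hence $\bar g_Y$ is a
polynomial, and $Q\bar g_Y\in P_{2M-1}$ for $Y\in P_n$. By
(\ref{adjoint}), $Q\bar g_Y\in H$. This gives (b).

Finally, assume (b) and (c). Any solution of $(\cL_\kappa-t)X=0$
satisfies, in $\cO$,
\[
k_1d(px)\,X(x/p)=t(x)X(x),\qquad k_2d(x/p)\,X(x)=t(x/p)X(x/p).
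\]
One of $k_1,k_2$ is non-zero, so $\vec X\in\cO\theta$ for a unimodular
$\theta$ that does not depend on $X$. This applies to $Q$, and $\vec Q$
is unimodular, so $\cO\theta=\cO\vec Q$. By Lemma \ref{bethe}, the kernel
of $\cL_\kappa-t$ on $P_N$ is $\C Q$. Thus $x^{-1}(\cL_\kappa-t)P_N$ has
dimension $N$. By Lemma \ref{baxter}, $F_\Psi$ is a $\tau$ function with
this plane.
\end{proof}

\section{All states that give $\tau$ functions}

\subsection{Isotropic planes}\label{iso}
Let $e$ be a divisor of $d$. We call a space of polynomials
\emph{$e$-isotropic} if $e$ divides $f(x)g(x/p)-f(x/p)g(x)$ for all its
elements $f,g$. By Laplace expansion along two rows, a $\tau$ function
satisfies (\ref{wheel-eq}) if and only if its plane is $d$-isotropic.
Lemma \ref{wheel} therefore identifies, for every $q$,
\[
\{[\Psi]\in\PP(\cH_N):F_\Psi\text{ is a $\tau$ function}\}
\]
with the variety $\cY$ of $d$-isotropic $N$-dimensional subspaces of
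$P_{M+N-2}$. In the rest of this section, $1\le N\le M-1$.

\begin{Lemma}\label{lower}
Every component of $\cY$ has dimension at least $n$.
\end{Lemma}

\begin{proof}
For $N=1$, we have $\cY=\PP(P_{M-1})$. Let $N\ge2$, and consider the
$2\times N$ matrices over $\C[s]/(s^m)$ whose $2\times2$ minors vanish.
Those with a unit entry form a smooth set of codimension $m(N-1)$.

This set is dense among all such matrices. Indeed, invertible row and
column operations bring any of them to a diagonal form with entries
$s^i,s^j$, where $i+j\ge m$. Inserting a small constant in position
$(1,2)$ then creates a unit entry and leaves the minors zero.

Taking the product over the distinct roots of $d$, we find that the
$2\times N$ matrices over $\cO$ with vanishing minors form a variety of
pure codimension $M(N-1)$. The bases of planes in $\cY$ form an open
subset of its preimage under the linear map
$(f_1,\dots,f_N)\mapsto(\vec f_1,\dots,\vec f_N)$. So every component of
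$\cY$ has dimension at least $N(M-1)-M(N-1)=n$.
\end{proof}

The next lemma is a difference analogue of the Wronskian argument of
Eisenbud and Harris for cuspidal rational curves \cite{eh}.

\begin{Lemma}\label{upper}
If $q$ is not a root of unity, the $e$-isotropic $K$-dimensional
subspaces of $P_m$ form a variety of dimension at most
\[
K(m+1-K)-(K-1)\deg e.
\]
The variety is empty if this number is negative.
\end{Lemma}

\begin{proof}
To a subspace with basis $f_1,\dots,f_K$, attach
\[
w=x^{-K(K-1)/2}\det\bigl(f_j(x/p^{\,i})\bigr)_{0\le i<K,\ 1\le j\le K}
\ \in P_{K(m+1-K)}.
\]
In a basis with distinct degrees, the leading coefficient of $w$ is a
non-zero Vandermonde determinant, so $w\ne0$. Also, $w$ is linear in the
Pl\"ucker coordinates. Hence it defines a morphism from the Grassmannian
to $\PP(P_{K(m+1-K)})$ that contracts no curve, and so has finite fibres.

If the subspace is $e$-isotropic, the $2\times2$ minors in rows $i,i+1$
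are divisible by $e(x/p^i)$. By (\ref{nonres}), the indices $i$ for which
$e(x/p^i)$ vanishes at a given point include no two consecutive ones. The
corresponding pairs of rows are thus disjoint, and Laplace expansion
shows that $\prod_{i=0}^{K-2}e(x/p^i)$ divides $w$. This confines $w$ to
a projective space of the stated dimension.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{all}
Suppose that $q$ is not a root of unity, and $1\le N\le M-1$. The states
$[\Psi]\in\PP(\cH_N)$ for which $F_\Psi$ is a restricted KP $\tau$
function form an irreducible variety of dimension $M-N$. It is the
closure of the set of non-zero states
\[
C(w_1)\cdots C(w_{M-N})\,|1\rangle,\qquad w_j\in\C.
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{bethe} and spin reversal, the planes of these states are
the spaces $H_Y$ of dimension $N$, where $Y$ is monic of degree $n$. They
exist because $Z_M\ne0$, and they form an irreducible subset of $\cY$ of
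dimension at most $n$. By Lemma \ref{lower}, it suffices to show that the
remaining planes $W\in\cY$ form a set of dimension less than $n$.

{\bf 1.} Suppose that no $f\in W$ has $\vec f$ unimodular. Since $W$ is
not a finite union of proper subspaces, all of $W$ vanishes at $z_k$ and
$z_k/p$ for some $k$. Then $W=(x-z_k)(px-z_k)W'$, where
$W'\subset P_{M+N-4}$ is $e$-isotropic for $e=d/\gcd(d,(x-z_k)^2)$. By
Lemma \ref{upper}, such $W$ form a set of dimension at most
\[
N(M-3)-(N-1)(M-2)=n-2.
\]
Every other $W$ contains an $f$ with $\theta=\vec f$ unimodular, and then
$W\subset\Gamma_{M+N-2}(\theta)$ by isotropy.

{\bf 2.} Suppose that $\Gamma_{M+N-2}(\theta)$ has dimension $N+s$ with
$s\ge1$. This space is $d$-isotropic, and its $N$-dimensional subspaces
depend on $Ns$ parameters. By Lemma \ref{upper}, such $W$ form a set of
dimension at most
\[
(N+s)(M-1-s)-(N+s-1)M+Ns=n-s(s+1).
\]

{\bf 3.} Otherwise $W=\Gamma_{M+N-2}(\theta)$. By Lemma \ref{RR},
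$\Gamma_n(\theta^*)$ is spanned by one polynomial $Y$. Write
$\vec Y=\rho\,\theta^*$, let $e=\gcd(\rho,d)$, and put $k=\deg e$. There
are finitely many possible $e$. Since $e(x)e(px)$ divides $Y$, the point
$[Y]$ lies in a projective space of dimension $n-2k$. Dividing $\vec Y$
by $e$ recovers $\cO\theta^*$ modulo $d/e$, and the lifts of this
submodule to $\cO^2$ depend on $k$ parameters. Such $W$ therefore form a
set of dimension at most $n-k$.

It remains to consider $k=0$. Then $W=\Gamma_{M+N-2}(\vec Y^{\,*})$ is
determined by $Y$. The planes with $\deg Y<n$ form a set of dimension at
most $n-1$. If $\deg Y=n$, then $W=H_Y$.
\end{proof}

\section{Other representations}

\subsection{Korepin's formula}
We now drop (\ref{nonres}) and the relation between $a$ and $d$, and keep
only $p\ne1$. Consider any model with the same $R$-matrix whose vacuum
eigenvalues $a,d$ are coprime polynomials, and put $M=\deg d$. Higher
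spin chains are examples, after common factors of $a$ and $d$ are
removed. The scalar product is the polynomial in $\{x\}$ given by
\cite{korepin,kbi}
\begin{equation}\label{sum}
S=\sum_{|I|=|J|}a(x_I)\,d(x_{I'})\,d(y_J)\,a(y_{J'})\,
K(y_J|x_I)\,K(x_{I'}|y_{J'})\,\phi(x_{I'},x_I)\,\phi(y_J,y_{J'}).
\end{equation}
Here $I,J\subset\{1,\dots,N\}$, and a prime denotes the complement. The
functions $a$, $d$ and $\phi(u,v)=(qu-q^{-1}v)/(u-v)$ are multiplied over
the sets in their arguments, and
\[
K(u|v)=\frac{\prod_{i,j}(qu_i-q^{-1}v_j)}{\prod_{i<j}(u_i-u_j)(v_j-v_i)}
\det\left(\frac{q-q^{-1}}{(u_i-v_j)(qu_i-q^{-1}v_j)}\right).
\]
Call $\{y\}$ \emph{admissible} if the $y_j$ are distinct, $y_j\ne py_l$
for all $j,l$, and $d(y_j)\ne0$. The equations (\ref{BE}) then hold for
some twist if and only if the vector $r$ is a multiple of the vector $b$,
where
\[
r_j=\frac{a(y_j)}{d(y_j)},\qquad
b_j=\prod_{l\ne j}\frac{qy_j-q^{-1}y_l}{q^{-1}y_j-qy_l}.
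\]
In that case, Slavnov's formula \cite{slavnov,kmst}, which holds for any
$a$, $d$ and twist, writes $\Delta S$ as $\det(f_j(x_i))$. So $S$ is a
$\tau$ function unless it is zero.

\subsection{The converse for general vacuum eigenvalues}

\begin{Theorem}\label{general}
Let $2\le N<M$, and let $\{y\}$ be admissible. Assume one of the
following.
\begin{enumerate}
\item[(i)] $d$ has a divisor $\prod_{k=0}^N(x-z_k)$ such that
$z_k\ne py_j$ for all $j,k$, and $S$ is non-zero at
$\{x\}=\{z_1,\dots,z_N\}$. The $z_k$ may coincide.
\item[(ii)] $M\ge2N-1$.
\end{enumerate}
Then $S$ is a restricted KP $\tau$ function if and only if $\{y\}$
satisfies (\ref{BE}) for some twist.
\end{Theorem}

\begin{proof}
Put
\[
v_j=\frac{\prod_{l\ne j}(x-py_l)}{x-y_j},\qquad
\psi_j=\bigwedge_{l\ne j}\frac{v_l}{x-py_j}.
\]

Assume (i). Then $S\ne0$, so only necessity needs proof. Let
$e=\prod_{k=1}^N(x-z_k)$ and $e^+=(x-z_0)e$. Modulo
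$e^+(x_1),\dots,e^+(x_{N-1})$, only the terms of (\ref{sum}) with
$I\supset\{1,\dots,N-1\}$ survive. They give
\begin{equation}\label{reduced}
\frac{\Delta S}{\prod_{i<N}a(x_i)}\equiv
\gamma_0\,a(x_N)\,v_1\wedge\dots\wedge v_N+d(x_N)\,\Omega,
\end{equation}
where
\[
\Omega=\prod_{i<N}(x_i-px_N)\sum_{j=1}^N\frac{\gamma_jr_j}{x_N-y_j}\,
\psi_j(x_1,\dots,x_{N-1}),
\]
and the $\gamma_j$ are non-zero constants that do not depend on $a$.

Modulo $e(x_1),\dots,e(x_N)$, we have
$\Delta S\equiv S(z_1,\dots,z_N)\Delta$. So, by (\ref{reduced}), the
condition $S(z_1,\dots,z_N)\ne0$ says that the $v_j$ form a basis of
$\C[x]/(e)$. Let $\ell$ be a non-zero functional on $\C[x]/(e^+)$ that
kills all the $v_j$. The functional $\ell'(f)=\ell((x-z_0)f)$ on
$\C[x]/(e)$ is non-zero. Otherwise $\ell$ would be a multiple of
evaluation at $z_0$, whereas $v_j(z_0)\ne0$.

Suppose that $S$ is a $\tau$ function with plane $W$. Reducing
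(\ref{reduced}) modulo $e^+(x_N)$ shows that $W/a$ and the $v_j$ span the
same subspace of $\C[x]/(e^+)$. Applied in the variable $x_1$, the
functional $\ell$ therefore kills the left side of (\ref{reduced}) and
the first term on the right. So it kills $\Omega$, for all $x_N$. Setting
$x_N=z_0/p$, we find that contraction with $\ell'$ kills
\[
\omega=\sum_{j=1}^N\frac{\gamma_jr_j}{z_0/p-y_j}\,\psi_j
\ \in\Lambda^{N-1}\bigl(\C[x]/(e)\bigr).
\]
Thus $\omega$ lies in the line $\Lambda^{N-1}\ker\ell'$.

We claim that the $\psi_j$ are linearly independent modulo $e$. If not,
some non-zero $f=\sum\xi_lv_l$ has $f\wedge\psi_j\equiv0$ for all $j$.
This means that the $v_j$-coordinate of $(x-py_j)f$ is zero for every
$j$, that is, $xf\equiv\sum py_l\xi_lv_l$. Hence
\[
0\equiv\sum_l\xi_l(x-py_l)v_l=\prod_l(x-py_l)\sum_l\frac{\xi_l}{x-y_l}
\pmod e.
\]
The numerator of the last sum has degree less than $N$, so all the
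$\xi_l$ vanish. This proves the claim.

It follows that $r$ lies in a subspace of $\C^N$, of dimension at most
one, that does not depend on $a$. Replace $a$ by a polynomial coprime to
$d$ for which $r=b$. Hypothesis (i) still holds, so by Slavnov's formula
this subspace contains $b$. This proves the theorem under (i).

Assume (ii). Multiply a term of (\ref{sum}) by $\Delta\prod_iQ(x_i)$,
where $Q=\prod_j(x-y_j)$, and omit the factor $a(x_I)d(x_{I'})$. What
remains is a polynomial of degree at most $2N-2$ in each $x_i$. Hence
\[
\Delta\prod_iQ(x_i)\,S=\pi^{\otimes N}(\Xi),\qquad
\Xi\in(P_{2N-2}\oplus P_{2N-2})^{\otimes N},\qquad \pi(u,v)=au+dv,
\]
where $\Xi$ depends on $a$ and $d$ only through their values at the
$y_j$. The map $\pi$ is injective, because $a,d$ are coprime and
$\deg d>2N-2$. The $v_j$ are linearly independent, so $\Xi\ne0$ and
$S\ne0$. This gives sufficiency.

If $S$ is a $\tau$ function, then $\Xi$ is a decomposable alternating
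tensor. So $\Delta S$ is decomposable for every other pair $a,d$ with the
same values at the $y_j$. Choose such a coprime pair in which $d$
vanishes at $N+1$ generic points. Then (i) holds, and the result follows.
\end{proof}

\section{Remarks}

\subsection{The restrictions are needed}
For the spin-$\frac12$ chain with $N=M$, the scalar product is
$Z_M\{x\}Z_M\{y\}$. It is a $\tau$ function for generic $\{y\}$. So the
inequality $N<M$ in Theorems \ref{main} and \ref{general} is sharp.

Condition (\ref{nonres}) cannot be dropped from Theorem \ref{main}. Take
$M=4$, $N=2$ and $\{z\}=\{z,pz,z',pz'\}$, with $z,z'$ generic. Then $a$
and $d$ share the factor $(x-z)(x-z')$. By (\ref{sum}), $\Delta S$ is
$\prod_i(x_i-z)(x_i-z')$ times an element of $\Lambda^2P_2$, and every
such element is decomposable. So $S$ is a $\tau$ function for generic
$\{y\}$.

Theorem \ref{all} and the second half of Theorem \ref{two} can fail at
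roots of unity. Take $q=\sqrt{-1}$, $M=8$, $N=4$ and $\kappa=(1,1)$, and
put $t=d(x)+d(-x)$. The even polynomials in $P_{10}$ form a $d$-isotropic
space of dimension $6$, so $\dim\cY\ge8>n$. Moreover,
$x^{-1}(\cL_\kappa-t)P_4$ is spanned by $t$ and $x^2t$. By Lemmas
\ref{wheel} and \ref{baxter}, there is an eigenstate with
\[
\Delta F_\Psi=t\wedge x^2t\wedge(1\wedge x^2+x^4\wedge x^6),
\]
which is not decomposable.

\subsection{Related work}
The implication from (c) to (a) in Theorem \ref{main} is the theorem of
\cite{fwz} for the periodic chain. For admissible rapidities and any
twist, it follows in the same way from Slavnov's formula. Our proof also
covers degenerate solutions with a non-zero Bethe vector. Belliard and
Slavnov \cite{bs} explained why on-shell scalar products are
determinants, and Araujo \cite{araujo2} deduced the KP property for a
class of models from their result. We know of no earlier proof of the
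reverse implication. It turns the observation on examples in \cite{fwz}
into a theorem, with one correction: solutions of the twisted Bethe
equations also give $\tau$ functions.

It is known that Bethe eigenstates can be built over either reference
state \cite{ps}. In the rational case, Kostov and Matsuo \cite{km} and
Foda and Wheeler \cite{fw} expressed Slavnov's determinant through domain
wall partition functions. Theorem \ref{all} shows that, away from roots
of unity, every $\tau$ function $F_\Psi$ is a specialization of a domain
wall partition function or a limit of such.

The identities of Lemma \ref{site} are those behind the solution of the
quantum inverse problem \cite{kmt}. Lemma \ref{RR} is the Riemann-Roch
theorem for the rational curve obtained by gluing each $z_k$ to $z_k/p$.

\subsection{What is left open}
At roots of unity, subsection {\bf\ref{iso}} describes all states with a
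$\tau$ function, but we have not found the components of $\cY$. For the
models of section {\bf 6} in the range $N<M<2N-1$, we have proved the
converse only under hypothesis (i) of Theorem \ref{general}, which
excludes a hypersurface of rapidities. We do not know whether that
hypothesis can be removed.

\end{document}
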